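\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Optimal Loss in the Toy Model of\\ Superposition has Three Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superposition is the storage of $m$ sparsely active features in $d\ll m$ dimensions of a neural network. Its standard model is the autoencoder $\mathrm{ReLU}(W^\top Wx+b)$. A recent Gaussian approximation predicts that, with $k$ active features on average, this model discards features below a width of order $k\ln(m/k)$ and has loss $k^2\ln(m/k)/(6d)$ far above it. We compute the minimum of the loss over all weights and biases, up to a factor $1+o(1)$, when $\ln(m/k)\ll k\ll m$. The critical width is $1.2985\ldots\times k\ln(m/k)$, and random dictionaries are optimal as long as $d^3\ln(m/k)\ll km^2$. The prediction fails at larger widths. If $\max\{k^{1/3}m^{2/3},m^{3/4}\}\ll d\ll m$, the minimum is $k^2/(3d)$, and it is attained by spherical codes from generalized quadrangles. We also show that a tied readout with any monotone activation needs $2k\ln(m/k)$ dimensions to recover binary features, which is a capacity of half a nat per dimension.
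\end{abstract}

\section{Introduction}
A central hypothesis in the interpretation of neural networks is that a layer represents many more features than it has neurons. Each feature is given a direction, and the activation vector is the weighted sum of the directions of the few features that are active. The directions cannot be orthogonal, so every readout suffers crosstalk, which a nonlinearity has to remove.

This was formalized in \cite{Elh22} as the \emph{toy model of superposition}, a one-layer ReLU autoencoder with tied weights and sparse random inputs. The geometry of its trained weights and of related models was studied in \cite{Elh22,Sch22,Iva26}. In \cite{Cow24} the loss of an untied variant was computed under a symmetry assumption, and in \cite{Liu25} a loss proportional to $1/d$ was observed and proposed as an explanation of neural scaling laws.

The closest earlier work is that of Guo, Liu and Gore \cite{Guo26}. They assume that some features receive the zero vector, that the others receive vectors of equal norm, and that the crosstalk is Gaussian. From this they predict a transition from partial to full representation at a width $d$ of order $k\ln(m/k)$, where $m$ is the number of features and $k$ the mean number of active ones. For $k\ln(m/k)\ll d\ll m$ they predict, in our normalization, the loss
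\begin{equation}
\frac{k^2\ln(m/k)}{6d}. \label{eq:pred}
\end{equation}

Rigorous results include loss bounds for a variant without bias and with symmetric amplitudes \cite{Bas26}, sufficient conditions for support recovery with incoherent frames \cite{Mix26}, sharp constants for threshold readouts of a fixed random code \cite{Li26}, and a width nearly quadratic in $k$ for worst-case linear readout \cite{Gar26}. None of them determines the minimum loss of the model of \cite{Elh22}. The difficulty is the converse. The Welch bound \cite{Wel74} gives a lower bound on the variance of the crosstalk, but the bias is set by its upper tail at probability $k/m$. A dictionary with negatively skewed crosstalk can have a much lighter upper tail than a Gaussian of the same variance.

Our main contribution is to determine the minimum loss over all dictionaries, with exact constants. We find three phases. The first two are those predicted in \cite{Guo26}, and in them no dictionary asymptotically beats a random one. In the third, which begins near $d=k^{1/3}m^{2/3}$, negative skew becomes available and the logarithm in \eqref{eq:pred} disappears.

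The converse rests on a scalar inequality that turns a tail bound into a bound on a particular combination of second and third moments. This combination can be summed over the features, because the cubes of the entries of a Gram matrix have a nonnegative sum, a fact familiar from spherical codes \cite{Del77}. The third phase begins where the diagonal of the Gram matrix starts to matter in that sum.

For random dictionaries, the analysis of a correlator followed by a threshold is classical \cite{Fle09}, and half a nat per dimension is the known limit of the matched filter with random spreading \cite{Ver99}. Those analyses concern a given ensemble and do not bound the performance of optimized weights.

\section{System model}
\label{sec:model}
The input $x\in\RR^m$ has independent entries $x_j=\xi_ja_j$, where $\xi_j$ is Bernoulli$(p)$ and $a_j$ is an independent copy of an amplitude $a$. The amplitude is either uniform on $[0,1]$, as in \cite{Elh22}, or equal to $1$ (\emph{binary features}). In both cases $\PP(a\ge\frac12)\ge\frac12$. We write
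\[
k=pm,\quad L=\ln\frac1p,\quad \mu=\EE a^2,\quad u=\frac{d}{2\mu kL}.
\]
All limits are taken along sequences $(m,p,d)$ with
\begin{equation}
p\to0,\qquad k/L\to\infty, \label{eq:limit}
\end{equation}
and $A\ll B$ means $A/B\to0$.

A dictionary is any matrix $W\in\RR^{d\times m}$, with columns $w_1,\dots,w_m$. With a bias $b\in\RR^m$ and $z_+=\max\{z,0\}$, the \emph{ReLU model} outputs
\[
\hat x_i=(\ip{w_i}{Wx}+b_i)_+ .
\]
Its loss is $\Lc=\EE\|x-\hat x\|^2$, and $\Lc^*$ is the infimum over $W$ and $b$. The \emph{monotone model} outputs $\hat x_i=F_i(\ip{w_i}{Wx})$ with arbitrary nondecreasing functions $F_i$, and $\Lc^*_{\rm mon}$ is the infimum over $W$ and the $F_i$. The relative error of feature $i$ and its average are
\[
r_i=\frac{\EE(x_i-\hat x_i)^2}{p\mu},\qquad \bar r=\frac1m\sum_ir_i=\frac{\Lc}{\mu k}.
\]
If $w_i\ne0$, then $\ip{w_i}{Wx}=\|w_i\|^2(x_i+N_i)$, where the \emph{crosstalk}
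\[
N_i=\sum_{j\ne i}M_{ij}x_j,\qquad M_{ij}=\frac{\ip{w_i}{w_j}}{\|w_i\|^2},
\]
is independent of $x_i$.

\section{Dictionary Constructions}
\label{sec:constr}
We use two ensembles. In this section expectations also run over the dictionary, so some member of the ensemble has a loss no larger than the expected one.

\emph{Random signs.} As in \cite{Guo26}, we represent only a fraction $\alpha$ of the features. We give $\lfloor\alpha m\rfloor$ features independent uniform vectors in $\{\pm d^{-1/2}\}^d$ and output zero for the rest. Fix $\epsilon\in(0,0.1)$ and let $t$ be a threshold such that $\alpha\le(1-\epsilon)ut^2$ and $ut^2$ is bounded away from zero. Then eventually every represented feature satisfies
\begin{equation}
\EE N_i^2\le\frac{t^2}{2L},\qquad \EE[N_i^2\one\{N_i>t\}]\le t^2p^{1+\epsilon/2}. \label{eq:rand}
\end{equation}
The first bound follows from $\EE N_i^2\le\alpha k\mu/d$. For the second put $s=2L/t$ and $\beta=s^2/(2d)=L/(\mu kut^2)$, which tends to zero by \eqref{eq:limit}. The $M_{ij}$, $j\ne i$, are independent averages of $d$ signs, so
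\[
\ln\EE e^{sN_i}\le\alpha k\,\EE(e^{\beta a^2}-1)\le\alpha k\mu\beta e^\beta\le(1-\epsilon/2)L .
\]
It remains to use $z^2\one\{z>t\}\le t^2e^{s(z-t)}$, valid for $st\ge2$.

\emph{Quadrangle codes.} For every prime power $q$ there are $n_0=(q+1)(q^3+1)$ unit vectors in dimension $\ell=q(q^2-q+1)$, each having inner product $-1/q$ with $q(q^2+1)$ of the others and $1/q^2$ with the remaining $q^4$. They are the points of a generalized quadrangle of order $(q,q^2)$, embedded in an eigenspace of its collinearity graph; see \cite{Cam78} and \cite[Table 1]{Coh07}.

Put $R=m/d$ and $v=k/d=pR$, and assume
\begin{equation}
m^{3/4}\ll d\le m,\qquad d\ge d_1L^{-1/3},\quad d_1:=k^{1/3}m^{2/3}. \label{eq:qcond}
\end{equation}
Let $q$ be the least power of two with $q\ge\max\{2R,Lv^{-1/4}\}$. Then $\ell\le q^3=O(R^3+L^3d^{3/4})=o(d)$. We spread the features evenly over $\lfloor d/\ell\rfloor$ orthogonal subspaces of dimension $\ell$. Each subspace receives at most $n=(1+o(1))R\ell\le n_0$ features, to which we assign distinct code vectors at random. With $t=2(np+L)/q^2$ we claim
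\begin{equation}
\begin{gathered}
\EE N_i^2\le(1+o(1))\mu v,\qquad \EE(N_i-t)_+^2=o(pv),\\
t^2/v=O\big((d_1/d)^3\big)+o(1).
\end{gathered}\label{eq:quad}
\end{equation}

The inner products of a code vector with the others have sum $-1$, and their squares have sum $q+1+1/q$, which lies between $1$ and $(n_0-1)/\ell$. Hence $\EE M_{ij}^2\le1/\ell$ and $\EE M_{ij}M_{ij'}\le0$ for distinct $i,j,j'$ in one subspace. This gives the first claim.

If $A$ counts the other active features in the subspace of $i$, then $N_i\le A/q^2$ and $\EE e^A\le e^{2np}$. Since $z_+^2\le e^z$, we get $\EE(N_i-t)_+^2\le p^2/q^4=o(pv)$.

Finally $t=O(vq+L/q^2)$, so $t^2/v=O(vR^2+L^2\sqrt v+L^{-2})$. Here $vR^2=(d_1/d)^3$ and $v\le p^{2/3}L^{1/3}$, which gives the last claim.

\section{Main Result}
Our main result gives the minimum loss of the ReLU model. For $t\in[0,1]$ let
\begin{equation}
D(t)=\tfrac34t^2+\tfrac14t^3 . \label{eq:D}
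\end{equation}
Let $t_*\approx0.7165$ be the positive root of $5t^3+12t^2=8$, and put $u_*=t_*^{-2}\approx1.948$ and $c_*=t_*^2(1-D(t_*))\approx0.2685$.

\begin{theorem}
\label{thm:main}
Let the amplitudes be uniform, so that $u=3d/(2kL)$, and let $d_1=k^{1/3}m^{2/3}$.

(a) If $d\ll d_1L^{-1/3}$, then $\Lc^*=(1+o(1))\,\frac k3\,\Psi(u)$, where
\begin{equation}
\Psi(u)=\begin{cases}1-c_*u,&u\le u_*,\\[2pt] \frac34u^{-1}+\frac14u^{-3/2},&u\ge u_*.\end{cases} \label{eq:Psi}
\end{equation}

(b) If $\max\{d_1,m^{3/4}\}\ll d\ll m$, then
\[
\Lc^*=(1+o(1))\,\frac{k^2}{3d}.
\]
\end{theorem}

The function $D$ is the relative error of a ReLU with threshold $t$ in the absence of crosstalk. Indeed $\EE(a-t)_+^2=(1-t)^3/3$ and $\EE[a(a-t)_+]=(1-t)^2(2+t)/6$, so
\begin{equation}
\min_{g\ge0}\EE\big(a-g(a-t)_+\big)^2=\mu D(t), \label{eq:gain}
\end{equation}
with minimizer $g(t)=(2+t)/(2-2t)$ for $t<1$. The function $\Psi$ solves the scalar problem
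\begin{equation}
\Psi(u)=\inf_{\alpha,t\in[0,1]:\ \alpha\le ut^2}\{1-\alpha+\alpha D(t)\}. \label{eq:var}
\end{equation}
To see this, note that we may take $\alpha=ut^2$ and that $t^2(1-D(t))$ increases up to $t_*$ and then decreases. The minimizer is therefore $t_0=\min\{t_*,u^{-1/2}\}$.

The same scalar problem, with another $D$, governs the best monotone activation.

\begin{theorem}
\label{thm:mon}
Let $u$ converge to a positive constant. Then $\Lc^*_{\rm mon}/(\mu k)=\Psi_{\rm mon}(u)+o(1)$, where $\Psi_{\rm mon}$ is given by \eqref{eq:var} with $D_{\rm mon}(t)=\EE[a^2\one\{a\le t\}]/\mu$ in place of $D$. For binary features
\[
\Psi_{\rm mon}(u)=\Big(1-\frac{d}{2k\ln(m/k)}\Big)_+ .
\]
For uniform amplitudes $\Psi_{\rm mon}(u)=1-\frac35(\frac25)^{2/3}u$ if $u\le(\frac52)^{2/3}$, and $\Psi_{\rm mon}(u)=u^{-3/2}$ otherwise.
\end{theorem}

The converse parts of Theorems \ref{thm:main}(a) and \ref{thm:mon} amount to showing that the constraint $\alpha\le ut^2$ binds every dictionary. Fix constants $\eta\in(0,1)$ and $C>0$. We say that feature $i$ has \emph{margin} $t>0$ if $w_i\neq0$ and, for some $y\in\RR$,
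\[
\PP(N_i\ge y)\ge\eta,\qquad \PP(N_i\ge y+t)\le Cp .
\]

\begin{theorem}
\label{thm:margin}
Let $W\in\RR^{d\times m}$ be arbitrary, and let $S$ be a nonempty set of features such that each $i\in S$ has margin $t_i$. If $pL^2\ll\min_{i\in S}t_i^3$, then
\[
|S|/m\le(1+o(1))\,u\,\bar t^{\,2},
\]
where $\bar t=|S|/\sum_{i\in S}t_i^{-1}$ is the harmonic mean of the margins.
\end{theorem}

\begin{remark}
\normalfont
In Theorem \ref{thm:main}(a) the optimal represented fraction is $\min\{1,u/u_*\}$. The transition predicted in \cite{Guo26} thus occurs at $d=\frac23u_*kL\approx1.2985\,kL$, and $u\to\infty$ gives \eqref{eq:pred}. In part (b) the prediction \eqref{eq:pred} exceeds the minimum by the unbounded factor $L/2$. The range in (a) cannot be enlarged in general: \eqref{eq:quadloss} below shows that $\Lc^*=o(k^2L/d)$ as soon as $d\gg\max\{d_1L^{-1/3},m^{3/4}\}$. If $k\ge m^{1/4}$, then $d_1\ge m^{3/4}$, and the theorem covers all $d\ll m$ except for a window of ratio $L^{1/3}$. These statements concern the global minimum, and we make no claim about what gradient descent finds.
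\end{remark}

\begin{remark}
\normalfont
Binary inputs have entropy $(1+o(1))kL$ nats, so Theorem \ref{thm:mon} gives a capacity of half a nat per dimension. The optimum is attained by the JumpReLU $z\one\{z>t\}$ of \cite{Raj24}. Replacing $W$ by $A^{1/2}W$ shows that the theorem also covers all readouts $F_i(\ip{Aw_i}{Wx})$ with $A$ positive semidefinite. This includes least-squares probes, for which $A$ is the pseudoinverse of $WW^\top$.

Some restriction on the decoder is needed, as the classical moment curve shows. Split the features evenly into $\lceil k/\epsilon\rceil$ groups, each with three coordinates of its own, and encode the $j$th member of a group as $(1,j,j^2)$. A free linear decoder can form $\sum_j(1-(i-j)^2)x_j$ within the group. Its positive part lies in $[0,x_i]$ and equals $x_i$ when no other member is active, so the relative error is at most $\epsilon$.
\end{remark}

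\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound in (a).} Fix $\epsilon\in(0,0.1)$. If $u\le\epsilon$, the zero output has $\bar r=1\le\Psi(u)/(1-\epsilon)$. Otherwise use random signs with $\alpha=ut_0^2$ and $t=(1+\epsilon)t_0$. Multiply the columns by $\sqrt g$, where $g=g(t)\le7$, and set $b_i=-gt$. The ReLU is $1$-Lipschitz, so \eqref{eq:rand} and \eqref{eq:gain} give, for a represented feature,
\[
\mu\,\EE r_i\le\Big(\sqrt{\mu D(t)}+\frac{gt}{\sqrt{2L}}\Big)^2+g^2t^2p^{\epsilon/2}.
\]
Since $\frac34t^2\le D(t)\le(1+\epsilon)^3D(t_0)$, we obtain $\EE\bar r\le((1+\epsilon)^3+o(1))\Psi(u)$.

\emph{Upper bound in (b).} Under \eqref{eq:qcond} use the quadrangle code with $b_i=-t$. Since $|a-(a+z)_+|\le|z|$, \eqref{eq:quad} gives
\begin{equation}
\EE\bar r\le v\Big(1+O\big((d_1/d)^{3/2}\big)+o(1)\Big)^2 . \label{eq:quadloss}
\end{equation}
For $d\gg d_1$ this is the claim, as $\mu kv=k^2/(3d)$.

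\emph{Small error implies a margin.} Let $W$ and $b$ be arbitrary, and fix $\eta\in(0,1)$. We show that for $p$ small in terms of $\eta$, and for every $\tau\in(0,1]$,
\begin{equation}
r_i<(1-\eta)D(\tau)\ \Longrightarrow\ i\text{ has margin }(1+\eta)\tau, \label{eq:imp}
\end{equation}
with constants $\eta$ and $C=9\eta^{-4}$. Write $\hat x_i=(gx_i+Y)_+$, where $g=\|w_i\|^2$ and $Y$ is independent of $x_i$. The error on $\{\xi_i=0\}$ gives $\EE Y_+^2\le r_ip\le p$. Since $r_i<1-\eta$,
\[
\eta p/3\le2\,\EE[x_i\hat x_i]\le2\,\EE[x_i(gx_i+Y_+)]\le2gp/3+p^{3/2}.
\]
Hence $g\ge\eta/3$ for small $p$, and $Y=gN_i+b_i$.

Given $\xi_i=1$ and any value $Y<-g\tau$, the mean squared error is at least $\mu D(\tau)$, by \eqref{eq:gain} and the monotonicity of $D$. Therefore $\PP(Y\ge-g\tau)\ge\eta$. On the other hand $r_i\le\tau^2$, so Markov's inequality gives
\[
\PP(Y\ge\eta g\tau)\le r_ip/(\eta g\tau)^2\le9\eta^{-4}p .
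\]
This proves \eqref{eq:imp}.

\emph{Lower bound in (a).} Put $\rho=\eta/(1+u)$, $S=\{i:r_i+\rho\le1-\eta\}$ and $\alpha=|S|/m$. For $i\in S$ define $\tau_i\in(0,1]$ by $(1-\eta)D(\tau_i)=r_i+\rho$. By \eqref{eq:imp}, feature $i$ has margin $(1+\eta)\tau_i$, and $\tau_i^2\ge\rho$. The assumption $d\ll d_1L^{-1/3}$ is equivalent to $pL^2\ll(1+u)^{-3/2}$, so Theorem \ref{thm:margin} applies. It gives $\alpha\le(1+\eta)^3u\bar\tau^2$ eventually, where $\bar\tau$ is the harmonic mean of the $\tau_i$ (take $\bar\tau=1$ if $S$ is empty). Since $z\mapsto D(1/z)$ is convex, Jensen's inequality and \eqref{eq:var} yield
\begin{align*}
\bar r+\rho&\ge(1-\eta)\big(1-\alpha+\alpha D(\bar\tau)\big)\\
&\ge(1-\eta)\,\Psi\big((1+\eta)^3u\big).
\end{align*}
From \eqref{eq:Psi} one reads off $u\Psi'(u)\ge-\frac32\Psi(u)$ and $\Psi(u)\ge\frac34(1+u)^{-1}$. Hence
\[
\bar r\ge\big((1-\eta)(1+\eta)^{-9/2}-\tfrac43\eta\big)\Psi(u),
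\]
and $\eta$ is arbitrary.

\emph{Lower bound in (b).} We use only $v\to0$ and $d\ll m$. We must show $\bar r\ge(1-o(1))v$, so assume $\bar r\le v$. Put $\delta=\sqrt v$ and $S=\{i:r_i\le\delta\}$. Then $|S|\ge(1-\delta)m$. Let $H=W^\top W$.

For $i\in S$ there is a value $y$ of $Y$ with $\EE(a-(H_{ii}a+y)_+)^2\le\delta$. Each of the intervals $[\frac14,\frac12]$ and $[\frac34,1]$ then contains an amplitude with error at most $2\sqrt\delta$. Both outputs are positive, and subtracting them gives $|H_{ii}-1|\le16\sqrt\delta$. As $H$ is positive semidefinite of rank at most $d$, its entries on $S\times S$ are bounded and
\[
\Sigma:=\sum_{i,j\in S}H_{ij}^2\ge\frac1d\Big(\sum_{i\in S}H_{ii}\Big)^2=(1-o(1))\frac{m^2}d\gg m .
\]

By \eqref{eq:imp} with $\eta=\frac12$ and $\tau=2\sqrt\delta$, each $i\in S$ has margin $3\sqrt\delta$. Theorem \ref{thm:scalar}(i) below, applied to a multiple of $N_i$, shows that only $O(1)$ indices $j$ have $M_{ij}\ge6\sqrt\delta$. The Schur product theorem gives $\sum_{i,j\in S}H_{ij}^3\ge0$, so
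\[
\sum_{i,j\in S}|H_{ij}|^3\le2\sum_{i,j\in S}(H_{ij})_+^3=O(m+\sqrt\delta\,\Sigma)=o(\Sigma).
\]
Thus, for fixed $\epsilon\in(0,\frac14)$, the entries with $|H_{ij}|>\epsilon$, among them the diagonal, contribute $o(\Sigma)$ to $\Sigma$.

Now fix $i\in S$, condition on $\xi_i=1$, and write $\hat x_i=U_+$ with $U=H_{ii}a_i+Y$. Let $j\neq i$ satisfy $|H_{ij}|\le\epsilon$. With the other inputs fixed, $\hat x_i$ is monotone in $x_j$, in the direction of the sign of $H_{ij}$. On the event $\{U-H_{ij}x_j\ge\epsilon\}$ it is affine with slope $H_{ij}$. This event is independent of $x_j$ and contains $\{\hat x_i\ge2\epsilon\}$, so its probability is at least $1-3\epsilon-\delta/\epsilon^2\ge1-4\epsilon$. Therefore
\[
|\mathrm{Cov}(\hat x_i-a_i,x_j)|\ge(1-4\epsilon)|H_{ij}|\,\mathrm{Var}(x_j).
\]
The $x_j$ are independent with variance at least $(1-p)p\mu$, so Bessel's inequality gives
\[
r_i\ge(1-4\epsilon)^2(1-p)\,p\sum_{j\ne i:\ |H_{ij}|\le\epsilon}H_{ij}^2 .
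\]
Summing over $S$ gives $\bar r\ge((1-4\epsilon)^2-o(1))\,v$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
For the upper bound choose fixed $t\in(0,1)$ and $\alpha<t^2\lim u$ that nearly attain the infimum. Use random signs and $F_i(z)=z\one\{z>t\}$. The squared error of an active feature is at most $N_i^2+a_i^2\one\{a_i+N_i\le t\}$. As $\PP(a=t)=0$, \eqref{eq:rand} gives $\EE r_i\le D_{\rm mon}(t)+o(1)$ for every represented feature.

For the lower bound we claim that, for small $p$ and $\tau\in(0,1]$, the inequality $r_i<D_{\rm mon}(\tau)-4\eta$ implies margin $(1+\eta)\tau$, with constants $\eta$ and $2\eta^{-2}$. A constant output has $r_i\ge1-p$, so $w_i\neq0$ and $\hat x_i=F(x_i+N_i)$ with $F$ nondecreasing. Let $\theta=\inf\{z:F(z)>\eta\}$. The error on $\{\xi_i=0\}$ gives $\PP(N_i>\theta)\le2p/\eta^2$, so $\theta>-\infty$. If $N_i<\theta-\tau$ and $x_i\le\tau$, the output is at most $\eta$. Hence $\PP(N_i\ge\theta-\tau)<\eta$ would imply
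\[
r_i\ge\frac{1-\eta}\mu\,\EE[(a-\eta)_+^2\one\{a\le\tau\}]\ge D_{\rm mon}(\tau)-4\eta .
\]
This proves the claim.

For binary features apply Theorem \ref{thm:margin} to $S=\{i:r_i<1-4\eta\}$ with $\tau=1$. Eventually $\bar r\ge(1-4\eta)(1-(1+\eta)^3u)$.

For uniform amplitudes $D_{\rm mon}(t)=t^3$. Take $S=\{i:r_i\le1-5\eta\}$ and $\tau_i^3=r_i+5\eta$. Theorem \ref{thm:margin} and the convexity of $z^{-3}$ give, as before, $\bar r+5\eta\ge\Psi_{\rm mon}((1+\eta)^3u)$. In both cases let $\eta\to0$. The explicit formulas follow by maximizing $t^2(1-D_{\rm mon}(t))$ over $t\le\min\{1,u^{-1/2}\}$.
\end{proof}

We turn to Theorem \ref{thm:margin}, starting with a single row of the Gram matrix. Let $c(z)=z^2/2+z^3/6$ and define the nonnegative function
\[
\phi(z)=\begin{cases}c(z),&z\ge-1,\\ -z/2-1/6,&-3\le z\le-1,\\ 4/3,&z\le-3.\end{cases}
\]

\begin{theorem}
\label{thm:scalar}
Fix $\eta\in(0,1)$, $C>0$ and $\epsilon\in(0,\frac14)$, and put $T=2(1-2\epsilon)L$. Let $Z=\sum_jK_jx_j$ be a finite sum with real coefficients such that, for some $y$,
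\[
\PP(Z\ge y)\ge\eta,\qquad\PP(Z\ge y+T)\le Cp .
\]
If $p$ is small enough in terms of $\eta,C,\epsilon$, then

(i) $\#\{j:K_j\ge2T\}\le9C/\eta$,

(ii) $p\,\#\{j:K_j>\sqrt L\}\le5L^{-5/2}$,

(iii) $p\sum_{j:K_j\le\sqrt L}\EE\phi(aK_j)\le L$.
\end{theorem}

\begin{proof}
Suppose there are $n$ disjoint groups of $\nu$ indices, all with $K_j\ge\kappa>0$, and that $pn\nu\le\eta/2$. With probability at least $\eta/2$ we have $Z\ge y$ while all these indices are inactive. So the sum over the remaining indices is at least $y$ with probability at least $\eta/2$. Independently, each group contains an index with $x_j\ge\frac12$ with probability at least $1-(1-p/2)^\nu\ge p\nu/4$. Thus
\[
\PP(Z\ge y+n\kappa/2)\ge\tfrac\eta2(p\nu/4)^n .
\]
If (i) fails, take $\kappa=2T$, $n=1$ and $\nu=\lceil9C/\eta\rceil$. If (ii) fails, take $\kappa=\sqrt L$, $n=\lceil4\sqrt L\rceil$ and $\nu=\lceil L^{-3}/p\rceil$, for which the right side is $e^{-O(\sqrt L\ln L)}$. In both cases $n\kappa/2\ge T$ and the right side exceeds $Cp$, a contradiction.

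For (iii) we use the standard change of measure for large deviation lower bounds, but with a tilt that is not exponential. Put $\bar z=\max\{z,-3\}$, $\psi(f)=f\ln f-f+1$ and
\[
f(z)=\begin{cases}1+z+z^2/3,&z\ge-1,\\ 1/(3|\bar z|),&z\le-1.\end{cases}
\]
For $z\le\sqrt L$ and $L\ge36$ we claim that $f=f(z)$ and $\phi=\phi(z)$ satisfy
\begin{equation}
\bar z(f-1)=2\phi,\quad (f-1)^2\le\sqrt L\,\phi,\quad \psi(f)\le\phi . \label{eq:tilt}
\end{equation}
The first relation is immediate. The second follows from it and from $\phi\le\bar z^2(\frac12+\frac16\sqrt L)$. For the third let first $z\ge-1$. Then $f'>0$ and $(\phi-\psi(f))'=f'B$, where $B=\phi'/f'-\ln f$. We have $B(0)=0$ and
\[
B'=\frac{f^2-f'^3}{ff'^2}=\frac{z^2(9+10z+3z^2)}{27ff'^2}\ge0 .
\]
So $\phi-\psi(f)$ is smallest at $z=0$, where it vanishes. On $[-3,-1]$ its derivative with respect to $|z|$ is $\frac12-\ln(3|z|)/(3z^2)\ge\frac12-\frac13\ln3>0$. Below $-3$ it is constant. This proves \eqref{eq:tilt}.

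Suppose that (iii) fails. Each term $p\,\EE\phi(aK_j)$ with $K_j\le\sqrt L$ is at most $1$, so there is a set $J$ of such indices with
\[
\Phi:=p\sum_{j\in J}\EE\phi(aK_j)\in[(1-\epsilon)L,\,(1-\epsilon)L+1].
\]
Let $\pi$ be the law of $a$. Let $\QQ$ be the product law under which, for $j\in J$, feature $j$ is active with amplitude in $da$ with probability $pf(aK_j)\pi(da)$, and the other features are unchanged. It is well defined because $f\le L$.

We couple $x'\sim\QQ$ to $x\sim\PP$, independently over $j\in J$. If $K_j>0$, then $f\ge1$ and we only activate inactive features. If $K_j<0$, then $f\le1$ and we only deactivate active ones. In both cases a change with amplitude in $da$ has probability $p|f(aK_j)-1|\pi(da)$, and it raises $Z$ by $|aK_j|$. Let $\Delta_j=|\overline{aK_j}|\le\sqrt L$ when such a change occurs, and $\Delta_j=0$ otherwise. By \eqref{eq:tilt}, $\sum_j\Delta_j$ has mean $2\Phi\ge T+2\epsilon L$ and variance at most $2\sqrt L\,\Phi=o(L^2)$. Chebyshev's inequality gives
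\begin{equation}
\QQ(Z\ge y+T)\ge\eta-o(1). \label{eq:shift}
\end{equation}

Let $\Lambda=\prod_{j\in J}\Lambda_j$ be the likelihood ratio $d\QQ/d\PP$. If $j$ is active, $\Lambda_j=f(a_jK_j)$. If it is inactive, $\Lambda_j-1=-p\,\EE[f(aK_j)-1]/(1-p)$. By \eqref{eq:tilt}, the inactive cases contribute at most $2p\sqrt L\,\Phi=o(1)$ to $\sum_j\EE(\Lambda_j-1)^2$. Both $\psi(z)$ and $z\ln^2z$ are at most $(z-1)^2$, so \eqref{eq:tilt} gives
\begin{align*}
\EE_\QQ\ln\Lambda&=\textstyle\sum_j\EE\psi(\Lambda_j)\le\Phi+o(1),\\
\mathrm{Var}_\QQ(\ln\Lambda)&\le\textstyle\sum_j\EE(\Lambda_j-1)^2\le\sqrt L\,\Phi+o(1).
\end{align*}
Hence $\QQ(\ln\Lambda>(1-\epsilon/2)L)=o(1)$. Together with \eqref{eq:shift},
\[
\PP(Z\ge y+T)\ge(\eta-o(1))\,p^{1-\epsilon/2}>Cp ,
\]
a contradiction. All error terms depend only on $p,\eta,C,\epsilon$.
\end{proof}

We now sum this bound over the rows, which completes the proofs of Theorems \ref{thm:main} and \ref{thm:mon}.

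\begin{proof}[Proof of Theorem \ref{thm:margin}]
Fix $\epsilon\in(0,\frac14)$, and put $s_i=T/t_i$ and $K_{ij}=s_iM_{ij}$ for $i\in S$. Theorem \ref{thm:scalar} applies to each $Z=s_iN_i$. With $s=\max_is_i$, the assumption on the margins gives $p\,c(s)=o(L)$. The matrix
\[
G_{ij}=\sqrt{s_is_j}\,\frac{\ip{w_i}{w_j}}{\|w_i\|\,\|w_j\|},\qquad i,j\in S,
\]
is positive semidefinite of rank at most $d$. Therefore $\sum G_{ij}^2\ge(\mathrm{tr}\,G)^2/d$, which is the Welch bound, and $\sum G_{ij}^3\ge0$ by the Schur product theorem. It follows that
\begin{equation}
p\sum_{i,j\in S}\EE\,c(aG_{ij})\ge\frac{p\mu}{2d}\Big(\frac{T|S|}{\bar t}\Big)^2 . \label{eq:low}
\end{equation}

To bound the same sum from above we must allow for unequal norms. If $z,z',\zeta$ have the same sign and $\zeta^2=zz'$, then
\begin{equation}
2c(\zeta)\le\phi(z)+\phi(z'). \label{eq:sym}
\end{equation}
For nonnegative values this is the inequality of arithmetic and geometric means. If $z$ or $z'$ is at most $-3$, it holds because $c\le\frac23$ on the negative axis. On $[-3,0]$ the function $\phi$ is convex and decreasing. It is also at least $c$ there, since on $[-3,-1]$ the function $c$ is concave and $\phi$ is its tangent at $-1$. So in the remaining case
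\[
\phi(z)+\phi(z')\ge2\phi\big(\tfrac{z+z'}2\big)\ge2\phi(\zeta)\ge2c(\zeta).
\]

For $i\neq j$ the numbers $K_{ij},K_{ji},G_{ij}$ have the same sign, and $G_{ij}^2=K_{ij}K_{ji}$. We split the left side of \eqref{eq:low} into three parts.

The pairs with $K_{ij},K_{ji}\le\sqrt L$ contribute at most $L|S|$, by \eqref{eq:sym}, Theorem \ref{thm:scalar}(iii) and $\phi\ge0$.

Any other pair can be ordered so that $K_{ij}\ge K_{ji}$ and $K_{ij}>\sqrt L$. Then $0<G_{ij}\le\min\{K_{ij},s\}$, and we charge both terms of the pair to row $i$. By (ii), the indices with $K_{ij}<4L$ charge that row at most $10L^{-5/2}c(4L)=O(\sqrt L)$. By (i), the rest charge it $O(p\,c(s))=o(L)$.

The diagonal contributes at most $p\,c(s)|S|=o(L|S|)$.

Altogether the left side of \eqref{eq:low} is at most $(1+o(1))L|S|$. Inserting $T=2(1-2\epsilon)L$ and $d=2\mu pmLu$ gives
\[
(1-2\epsilon)^2\,|S|/m\le(1+o(1))\,u\,\bar t^{\,2},
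\]
and $\epsilon$ is arbitrary.
\end{proof}

\section{Conclusion}
We have determined the minimum loss of the toy model of superposition in the sparse limit, with no assumption on the weights. Below the width $1.2985\,k\ln(m/k)$ it is optimal to discard a fraction of the features. Above it a random dictionary for all features is optimal, up to a width of order $k^{1/3}m^{2/3}L^{-1/3}$. Beyond $\max\{k^{1/3}m^{2/3},m^{3/4}\}$ an algebraic code with skewed crosstalk removes the logarithm from the scaling law.

We have not determined the constant in the window between the last two ranges, which can be polynomially wide when $k<m^{1/4}$. The cases $k=O(L)$ and $d=\Theta(m)$, and features of unequal importance or frequency, also remain open.

\end{document}
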